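\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ha}{\hat{\alpha}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Gravitational quasinormal modes and grey body factors of Einstein--Gauss--Bonnet wormholes: From a sharp stability criterion to the corrected shadow correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correspondence between quasinormal modes (QNMs), grey body factors (GBFs) and shadows of traversable wormholes in four-dimensional Einstein--Gauss--Bonnet (EGB) gravity has been studied with test fields. We treat the gravitational perturbations in the covariant scalar--tensor form of the theory, for arbitrary shape and red-shift functions. A wormhole with a static Gauss--Bonnet scalar is never gradient stable, for either sign of the coupling. If the scalar is linear in time, a mirror-symmetric geometry can be gradient stable if and only if it obeys one explicit curvature inequality. This inequality bounds the damping and the GBFs of test fields by the shadow radius alone. In particular $|\mathrm{Im}\,\omega_n|<(n+\frac12)/r_{sh}$ in the eikonal limit, and the constant is optimal. We derive the exact axial master equation and prove that it has no growing or undamped QNMs. Axial QNMs and GBFs still correspond to each other, but they are governed by a graviton sphere displaced from the throat. Their departure from the shadow values is computed. For one wormhole the full region of gradient stability at positive coupling is found in closed form.
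\end{abstract}

\section{Introduction}

A traversable wormhole (TWH) of the Morris--Thorne class \cite{MT} casts a shadow, rings when disturbed and partly transmits incident waves. At large multipole number $\ell$ these effects are related. The QNMs of test fields are fixed by the unstable photon orbit \cite{Cardoso}, and hence by the shadow radius $r_{sh}$ and the Lyapunov exponent $\lambda$ of that orbit \cite{Kshape,Jusufi}. Konoplya and Zhidenko expressed the GBFs of black holes through the lowest QNMs \cite{KZ,KZreview}, and Bolokhov and Skvortsova carried this over to TWHs \cite{BS}.

Chakraborty and Chakraborty \cite{CC} combined these relations and applied them to the TWHs of four-dimensional EGB gravity \cite{GL,JBG}. Working with scalar and electromagnetic test fields, they concluded that a negative coupling $\alpha$ gives stable wormholes. They also argued that $\mathrm{Re}\,\omega\simeq(\ell+\frac12)/r_{sh}$ holds for every spin. They left open the construction of Regge--Wheeler type equations and the search for gravitational instabilities. These questions decide whether the correspondence applies to gravitational waves, and they are the subject of this paper.

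Non-spherical perturbations need a covariant theory, so we use the scalar--tensor regularization \cite{LP,Kob,Fern,Henn}. The closest earlier results concern black holes and stars. Tsujikawa \cite{Tsu}, and Minamitsuji and Tsujikawa \cite{MinT}, found strong coupling and an even-parity instability when the scalar is static. Charmousis et al.\ \cite{Char} noticed that the scalar can be made linear in time without changing the metric. Odd-parity perturbations of vacuum Horndeski backgrounds are treated in \cite{KMS,TS,LNR}, and our short-wavelength calculation follows Reall's factorization of the characteristic polynomial \cite{Reall}. For Gauss--Bonnet black holes, gravitational QNMs are known to depart from null geodesics \cite{KS,KZin}. Instabilities are also known for wormholes supported by a Horndeski scalar \cite{EM,CKZ,Tang}. Those results do not cover the present wormholes, which contain bulk matter.

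Our main results are the following.
\begin{enumerate}
\item We give a necessary and sufficient condition for the gravitational sector of an EGB wormhole to be free of ghost and gradient instabilities (Theorem \ref{t:crit}). We also determine exactly which mirror-symmetric geometries can meet it (Theorem \ref{t:class}).
\item We obtain the axial master equation, exact in $\alpha$ and $\ell$, and prove its mode stability (Theorem \ref{t:RW}).
\item We show that stability bounds the eikonal damping and GBFs of test fields in terms of $r_{sh}$ alone (Theorem \ref{t:bound}), and we find the relations that replace the QNM--shadow correspondence for gravitational waves (Theorem \ref{t:corr}).
\end{enumerate}

The paper is arranged as follows. Section 2 sets up shadows, QNMs and GBFs for a general TWH. Section 3 treats gravitational perturbations in EGB theory and gives examples. Section 4 derives the consequences for the correspondence, and Section 5 concludes. The tensor calculations are in the Appendix.

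\section{Shadows, QNMs and GBFs of TWHs: the general setting}

\subsection{The geometry and its shadow}

With the proper radial distance $l\in\mathbb R$, the line element is
\begin{equation}
g=-e^{2\Phi}dt^2+dl^2+r^2d\Omega_2^2,\qquad r_l^2=1-\frac br ,
\label{metric}
\end{equation}
where $r(l)>0$ and $\Phi(l)$ are smooth. Coordinate subscripts on scalar functions denote derivatives. Both ends are asymptotically flat: for some $\sigma>0$, the quantities $r_l\mp1$ and $\Phi-\Phi_\pm$ are $O(|l|^{-\sigma})$ as $l\to\pm\infty$, and each derivative gains a factor $1/|l|$. We set $\Phi_\pm=0$ on the observer's side. A TWH is \emph{mirror symmetric} if $r$ and $\Phi$ are even in $l$, with the throat $r=r_0$ at $l=0$. This symmetry is assumed only where stated.

Introduce the tortoise coordinate $x$ and two functions,
\begin{equation}
dx=e^{-\Phi}dl,\qquad u=\frac{e^{\Phi}}{r},\qquad \kappa=\frac{(\ln u)_{xx}}{u^2}.
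\end{equation}
With a prime for $d/dr$,
\begin{equation}
\kappa=\Big(1-\frac br\Big)\big(1-r\Phi'+r^2\Phi'^2+r^2\Phi''\big)-\frac{(1-r\Phi')(b-rb')}{2r},
\label{kappa}
\end{equation}
and $\kappa\to1$ at both ends. Photon spheres are the critical points of $u$. The global maximum of $u$ defines the shadow, and there
\begin{equation}
r_{sh}=\frac1u,\qquad \lambda^2=-\frac{u_{xx}}{u},\qquad \kappa=-\lambda^2r_{sh}^2 .
\label{ps}
\end{equation}
If this maximum is at a mirror-symmetric throat, then $\lambda^2r_{sh}^2=\frac12(1-b_1)(1-r_0\Phi_1)$, with $b_1=b'(r_0)$ and $\Phi_1=\Phi'(r_0)$. This is the combination in the damping formula of \cite{Kshape,CC}.

\subsection{QNMs and GBFs of a potential barrier}

For time dependence $e^{-i\omega t}$, all the wave equations in this paper take the form
\begin{equation}
\Psi_{yy}+(\omega^2-V)\Psi=0,\qquad V=\mu U+\frac{\zeta_{yy}}{\zeta},\qquad y\in\mathbb R ,
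\label{wave}
\end{equation}
with $\mu,U,\zeta>0$, $V=O(y^{-2})$ and $\zeta_y/\zeta$ bounded. Test fields with $\ell\ge1$ have $y=x$, $\mu=\ell(\ell+1)$ and $U=u^2$. For a massless scalar $\zeta=r$, and for the electromagnetic field $\zeta=1$.

A QNM is a nonzero solution with $\omega\ne0$ and $\Psi\sim c_\pm e^{\pm i\omega y}$ as $y\to\pm\infty$. The GBF $\Gamma_\ell(\Omega)$ is the squared modulus of the transmission amplitude at a real frequency $\Omega>0$. We record a standard fact.

\begin{lemma}\label{l:basic}
Equation \eqref{wave} has no QNM with $\mathrm{Im}\,\omega\ge0$, and $0<\Gamma_\ell\le1$.
\end{lemma}

\begin{proof}
A QNM with $\mathrm{Im}\,\omega>0$ decays exponentially. Integration by parts gives
\[
\omega^2\int|\Psi|^2dy=\int\big(|\Psi_y-\zeta_y\Psi/\zeta|^2+\mu U|\Psi|^2\big)dy>0,
\]
so $\omega$ is real, a contradiction. For real $\omega$ the flux $\mathrm{Im}(\bar\Psi\Psi_y)$ is constant. For a QNM this gives $\omega(|c_+|^2+|c_-|^2)=0$, hence $\Psi=0$. For a scattering solution it gives $\Gamma_\ell\le1$. A vanishing transmission amplitude would force $\Psi=0$.
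\end{proof}

We also use the known eikonal asymptotics; see \cite{SW,KZ} for the WKB derivation and \cite{Sj,Ram} for proofs. Put $L=\ell+\frac12$ and let $\mu-L^2$ be constant. Suppose that $U$ and $\zeta_{yy}/\zeta$ are \emph{analytic}, meaning that they extend holomorphically, with the same decay, to a strip around the real axis and to sectors around its ends. Suppose that the only critical point of $U$ is a nondegenerate maximum, and set $\Omega_c^2=U$ and $\lambda_c^2=-U_{yy}/2U$ there. Then, as $\ell\to\infty$, the barrier-top modes and the GBF obey
\begin{gather}
\omega_n=L\Omega_c-i\big(n+\tfrac12\big)\lambda_c+o(1),\qquad
\Gamma_\ell(\Omega)=\frac{1}{1+e^{-2\pi(\Omega-L\Omega_c)/\lambda_c}}+o(1),
\label{eik}\\
-\frac1L\ln\Gamma_\ell(\nu L)\longrightarrow2\int_{U>\nu^2}\sqrt{U-\nu^2}\,dy .
\label{tunnel}
\end{gather}
Here $n$ is fixed, $\Omega-L\Omega_c$ is bounded, and $\nu\in(0,\Omega_c)$ is fixed. We call a TWH analytic if $r(x)$ and $\Phi(x)$ extend in the same way, keeping their asymptotic form. For test fields $\Omega_c=1/r_{sh}$ and $\lambda_c=\lambda$, which is the QNM--GBF--shadow correspondence.

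\section{TWHs in EGB theory: gravitational perturbations}

\subsection{The background and the graviton metric}

The action of the regularized theory is \cite{LP,Kob,Fern,Henn}
\begin{equation}
\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R+\alpha\Big(\phi\,\mathcal L_{GB}+4G^{ab}\nabla_a\phi\nabla_b\phi-4(\nabla\phi)^2\Box\phi+2(\nabla\phi)^4\Big)\Big]+S_{matter}.
\label{action}
\end{equation}
We always take $\alpha\ne0$. Matter is minimally coupled: its Lagrangian contains at most first derivatives of the matter fields, no derivatives of the metric, and no $\phi$. Define
\begin{equation}
S_{ab}=\nabla_a\nabla_b\phi+\nabla_a\phi\nabla_b\phi-\tfrac12g_{ab}(\nabla\phi)^2,\qquad
C_{ab}=g_{ab}-4\alpha S_{ab},
\end{equation}
and
\begin{equation}
\hat R^{ab}{}_{cd}=R^{ab}{}_{cd}+4\delta^{[a}_{[c}S^{b]}_{d]}=e^{-2\phi}\tilde R^{ab}{}_{cd},
\label{Rhat}
\end{equation}
where $\tilde R$ is the curvature of $\tilde g=e^{-2\phi}g$. With generalized Kronecker deltas the field equations read (Appendix, Step 1)
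\begin{gather}
E^a_b\equiv-\tfrac14\delta^{acde}_{bfgh}R^{fg}{}_{cd}\,C^h_e+2\alpha\,\delta^{acd}_{bfg}S^f_cS^g_d=8\pi T^a_b,
\label{E}\\
\delta^{abcd}_{efgh}\hat R^{ef}{}_{ab}\hat R^{gh}{}_{cd}=0 .
\label{scalar}
\end{gather}

The wormhole equations of \cite{JBG,CC} arise on the scalar branch found for black holes and stars in \cite{Char},
\begin{equation}
\phi=\ln r+qt-\int w\,dx,\qquad w=\sqrt{u^2+q^2},\qquad q\in\mathbb R .
\label{phi}
\end{equation}
The opposite sign of $w$ is obtained by reversing $l$. By an \emph{EGB wormhole} we mean the pair \eqref{metric}, \eqref{phi}, with the matter that \eqref{E} requires.

The calculation is tractable because $\tilde g$ has flat slices for every $q$. Put
\[
ds=w\,dx-q\,dt,\qquad d\tau=dt-\frac qw\,dx,\qquad \tilde r=e^s=re^{-\phi}.
\]
Since $ds^2-w^2d\tau^2=u^2(dx^2-dt^2)$, we have
\begin{equation}
\tilde g=-\tilde N^2d\tau^2+d\tilde r^2+\tilde r^2d\Omega_2^2,\qquad \tilde N=\tilde r\,w .
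\end{equation}
At fixed $\tau$, $\partial_s$ acts on functions of $x$ as $(w/u^2)\partial_x$. Hence $w_s=u_x/u$ and $w_{ss}=\kappa w$, so that
\begin{equation}
\tilde N_s=A\tilde N,\qquad \tilde N_{ss}=B\tilde N,\qquad
A=1+\frac{u_x}{uw},\qquad B=1+\kappa+\frac{2u_x}{uw}.
\label{AB}
\end{equation}

Let $e_t,e_l$ be the static unit vectors of $g$. The frame adapted to the slices consists of $e_0=(we_t+qe_l)/u$, $e_1=(we_l+qe_t)/u$ and two unit angular vectors $e_2,e_3$. The slices are flat and have zero extrinsic curvature in $\tilde g$. Its whole curvature is therefore the spatial Hessian of $\tilde N$ divided by $-\tilde N$. Up to index symmetries, the only nonzero components of $\hat R$ are
\begin{equation}
\hat R^{01}{}_{01}=\frac{A-B}{r^2},\qquad \hat R^{02}{}_{02}=\hat R^{03}{}_{03}=-\frac A{r^2}.
\label{Rcomp}
\end{equation}
Each carries the index $0$, so \eqref{scalar} is satisfied.

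For the metric $g$, write $\psi=R^{23}{}_{23}=b/r^3$. Let $K^I_J=R^{I2}{}_{J2}$, where capital indices refer to the $(t,l)$ plane. In the static frame $K$ is diagonal, with $K^t_t=-\Phi_lr_l/r$ and $K^l_l=-r_{ll}/r$. Comparing \eqref{Rhat} with \eqref{Rcomp} gives
\begin{equation}
S^2_2=S^3_3=-\frac\psi2,\qquad S^I_J=\frac\psi2\,\delta^I_J-K^I_J-\frac{A}{r^2}(\Pi_0)^I_J ,
\label{S}
\end{equation}
where $\Pi_0$ is the orthogonal projector onto $e_0$. The tensor $E^a_b$ is then independent of $q$ (Appendix, Step 2), and
\begin{equation}
8\pi\rho=\psi-\alpha\psi^2+2\cH K^l_l,\qquad 8\pi p_r=-\psi+\alpha\psi^2-2\cH K^t_t,\qquad \cH=1+2\alpha\psi .
\label{rho}
\end{equation}
These are the density and radial pressure used in \cite{CC}.

We shall see that $C_{ab}$ is the metric felt by axial gravitons. Its angular eigenvalue is $\cH$. With $c_0=1-2\alpha\psi+4\alpha K^t_t$ and $c_1=1-2\alpha\psi+4\alpha K^l_l$, equation \eqref{S} gives
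\begin{equation}
\begin{aligned}
\cF&\equiv C(e_1,e_1)=c_1+\frac{q^2}{u^2}(c_1-c_0),\\
\cD&\equiv\det C^I_J=c_0c_1+\frac{4\alpha A}{r^2}\,\cF,\\
\cG&\equiv C^t_t=c_0+4\alpha Aw^2e^{-2\Phi}.
\end{aligned}
\label{FDG}
\end{equation}
The functions $\cH,\cF,\cD$ tend to $1$ at both ends.

\subsection{Stability of EGB wormholes at short wavelengths}

Consider a perturbation of short wavelength whose wave covector has components $\xi=(\xi_0,k_1,k_2,k_3)$ in the frame $e_a$. The $k_i$ are real and not all zero, and $k_\perp^2=k_2^2+k_3^2$. Only the terms with two derivatives matter at leading order. At this order minimally coupled matter decouples from $(\delta g,\delta\phi)$.

\begin{lemma}\label{l:disp}
Let $\cH\cF\cD\neq0$, and put
\[
\Delta=\cH^2\cD\,(C^{-1})^{ab}\xi_a\xi_b,\qquad Z=2Ak_1^2+Bk_\perp^2,\qquad M=\cH B-(\cH+\cF)A .
\]
The principal part of the linearized equations \eqref{E}, \eqref{scalar} has a solution that is not pure gauge if and only if
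\begin{equation}
\Delta=0\quad\text{(axial)}\qquad\text{or}\qquad
\cP\equiv\Delta Z+\frac{2\alpha}{r^2}M^2k_\perp^4=0\quad\text{(polar)}.
\label{disp}
\end{equation}
\end{lemma}

The proof is in Steps 3 and 4 of the Appendix. Completing the square with $\varpi=\xi_0-C_{01}k_1/\cF$ gives
\begin{equation}
(C^{-1})^{ab}\xi_a\xi_b=-\frac{\cF}{\cD}\varpi^2+\frac{k_1^2}{\cF}+\frac{k_\perp^2}{\cH}.
\label{axialdisp}
\end{equation}
For $Z\ne0$ the polar relation therefore becomes
\begin{equation}
\frac{\cF}{\cD}\varpi^2=\frac{k_1^2}{\cF}+\frac{k_\perp^2}{\cH}+\frac{2\alpha M^2k_\perp^4}{r^2\cH^2\cD\,Z}.
\label{polardisp}
\end{equation}
The factor $Z$ does not contain $\xi_0$. Thus the scalar is instantaneous on the slices of constant $\tau$, like the modes discussed in \cite{shadowy}.

We call an EGB wormhole \emph{gradient stable} if, at every point,
\begin{enumerate}
\item[(i)] $\cH,\cF,\cD>0$, and
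\item[(ii)] every solution $\xi_0$ of \eqref{disp} is real, for all real $k\neq0$.
\end{enumerate}
Condition (i) says that $C$ has the signature of $g$ and that the slices are spacelike for $C$. By \eqref{axialdisp}, any other choice of signs gives complex axial frequencies or reverses the signature of $C$, which makes the graviton a ghost. For $q=0$ one has $\cD=\cF\cG$, and (i) is the usual odd-parity criterion \cite{KMS}. If (ii) fails, there are modes whose growth rate is proportional to $|k|$.

\begin{theorem}\label{t:crit}
An EGB wormhole is gradient stable if and only if, at every point,
\begin{equation}
\cH,\ \cF,\ \cD,\ A>0,\qquad B\ge0,\qquad r^2\cH\cD B+2\alpha M^2\ge0 .
\label{crit}
\end{equation}
For $\alpha>0$ the last inequality follows from the others.
\end{theorem}

\begin{proof}
Assume (i), so that the axial roots are real. If $A=0$ at some point, then for $k_\perp=0$ every complex $\xi_0$ solves $\cP=0$. So (ii) requires $A\ne0$ everywhere. As $l\to-\infty$, $A$ tends to $1$ if $q\neq0$ and to $2$ if $q=0$. Hence (ii) requires $A>0$.

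Let $A>0$. Then $B\le0$ implies $M<0$. If $B<0$, the function $Z$ changes sign at a finite value of $k_1/k_\perp$. On one side of this zero the last term of \eqref{polardisp} tends to $-\infty$, whatever the sign of $\alpha$. So (ii) requires $B\ge0$.

Finally let $A>0$ and $B\ge0$. Then $Z=0$ only if $B=k_1=0$, and in that case $\cP$ is a nonzero constant. Otherwise $Z>0$. For $\alpha>0$ the right side of \eqref{polardisp} is positive. For $\alpha<0$ it increases with $k_1^2$, so it is never negative exactly when its limit as $k_1\to0$ is nonnegative. This is the last inequality in \eqref{crit}.
\end{proof}

The criterion has consequences that involve only the geometry.

\begin{theorem}\label{t:class}
Every gradient stable EGB wormhole has the following properties.
\begin{enumerate}
\item[(a)] The scalar is not static: $q\ne0$.
\item[(b)] At a throat with $r_{ll}>0$, one has $\rho+p_r<0$ and $r_0^2>2|\alpha|$.
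\item[(c)] $\lambda r_{sh}\le1$.
\end{enumerate}
A mirror-symmetric geometry is gradient stable for some $\alpha\neq0$ and some $q$ if and only if
\begin{equation}
\kappa>-1\quad\text{everywhere}.
\label{main}
\end{equation}
If \eqref{main} holds, with or without mirror symmetry, then for each sufficiently large $|q|$ the wormhole is gradient stable for all sufficiently small $\alpha$ of either sign.
\end{theorem}

\begin{proof}
(a) Let $q=0$. Then $ds=dl/r$, so $s\to+\infty$ as $l\to+\infty$. By \eqref{AB} and \eqref{crit}, $\tilde N$ is a strictly increasing convex function of $s$, and is therefore unbounded. However, $\tilde N=e^{\Phi}e^{s}/r$, and $(s-\ln r)_l=(1-r_l)/r$ is integrable at $+\infty$. So $\tilde N$ is bounded there, a contradiction.

(b) At the throat $\psi=r_0^{-2}$, $K^t_t=0$ and $K^l_l<0$. By \eqref{rho}, $8\pi(\rho+p_r)=2\cH K^l_l<0$. Moreover
\[
\cH=1+\frac{2\alpha}{r_0^2},\qquad \cF=1-\frac{2\alpha}{r_0^2}+4\alpha\frac{w^2}{u^2}K^l_l .
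\]
The bound on $r_0$ follows from $\cH>0$ if $\alpha<0$, and from $\cF>0$ if $\alpha>0$.

(c) At the maximum of $u$, equations \eqref{ps} and \eqref{AB} give $B=1-\lambda^2r_{sh}^2$.

Next let the wormhole be mirror symmetric and gradient stable. The functions $\kappa,u,w$ are even and $u_x$ is odd. So $B\ge0$ at $x$ and at $-x$ gives
\begin{equation}
1+\kappa\ge\frac{2|u_x|}{uw}.
\label{sym}
\end{equation}
Suppose that $1+\kappa$ vanishes at $x_*$. Being smooth and nonnegative, it is $O((x-x_*)^2)$. By \eqref{sym} so is $u_x$. Thus $u_x=u_{xx}=0$ at $x_*$, which gives $\kappa(x_*)=0$, a contradiction. This proves \eqref{main}.

Conversely, assume \eqref{main}. Since $\kappa\to1$ at the ends, $\inf(1+\kappa)>0$. The function $u_x/u$ is bounded and $w\ge|q|$, so
\begin{equation}
\inf A>0,\qquad \inf B>0
\label{infAB}
\end{equation}
for large $|q|$. Fix any $q\neq0$ satisfying \eqref{infAB}. The quantities $A$, $B$, $\psi$, $K$, $K/u^2$ and $1/r$ are bounded. By \eqref{FDG}, $\cH,\cF,\cD,\cG$ tend to $1$ uniformly as $\alpha\to0$, while $M$ stays bounded. So \eqref{crit} holds for small $|\alpha|$.
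\end{proof}

Part (b) shows that the Gauss--Bonnet term cannot replace exotic matter in a gradient stable wormhole. An inequality of the type (c) is known for black holes of general relativity under an energy condition \cite{GM}. Here it is forced by stability, and no energy condition is assumed.

\subsection{Axial QNM and grey body spectra}

To go beyond short wavelengths we need one property of the matter. By spherical symmetry it suffices to consider axisymmetric modes. We assume that the matter carries no axial stress, so that time-dependent axial modes have
\begin{equation}
\delta T^i_\varphi=0,\qquad i=t,l,\theta .
\label{nostress}
\end{equation}
This holds for matter built from scalar fields. It also holds for the anisotropic fluid of \cite{CC} if its anisotropy covector acquires no $\varphi$ component. Indeed $\delta T^i_\varphi$ is then parallel to the four-velocity, and its conservation makes it independent of time.

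\begin{theorem}\label{t:RW}
Assume \eqref{nostress}, $\cH,\cD>0$ and $\inf\cG>0$. Axial perturbations with $\ell\ge2$ obey \eqref{wave} with
\begin{equation}
dy=\frac{\sqrt{\cD}}{\cG}\,dx,\qquad \mu=(\ell-1)(\ell+2),\qquad \zeta=\frac1{r\,\cD^{1/4}},
\end{equation}
\begin{equation}
U=u^2\,\frac{\cG}{\cH}=u^2+\frac{4\alpha}{r^2\cH}\Big[q^2+\Big(w-\frac{r_x}{r}\Big)\frac{u_x}{u}\Big].
\label{U}
\end{equation}
For every such $\ell$, all axial QNMs have $\mathrm{Im}\,\omega<0$, and $0<\Gamma_\ell\le1$.
\end{theorem}

\begin{proof}
Write the perturbed metric as $\gamma_{ij}dx^idx^j+\varrho^2(d\varphi+a_idx^i)^2$. Here $\varrho=r\sin\theta$ and $\gamma$ is the background metric in $(t,l,\theta)$. The scalar is unperturbed. By the symmetry $\varphi\to-\varphi$, the only equations linear in $a$ are $\delta E^i_\varphi=0$. Step 5 of the Appendix shows that they are
\begin{equation}
\curl\big(\varrho^3\,C\cdot\curl a\big)=0,
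\label{curl}
\end{equation}
with the curl of $\gamma$. Hence $\varrho^3C_{ij}(\curl a)^j=\partial_i\chi$ for some function $\chi$. Since a curl is divergence free,
\begin{equation}
\partial_i\big(\sqrt{-\gamma}\,\varrho^{-3}(C^{-1})^{ij}\partial_j\chi\big)=0 .
\label{chi}
\end{equation}
Conversely, a solution of \eqref{chi} determines $a$ up to a gradient, which is pure gauge.

The angular operator in \eqref{chi} is $\sin^3\theta\,\partial_\theta\sin^{-3}\theta\,\partial_\theta$. Its regular eigenfunctions are the Gegenbauer functions $\Theta_\ell$ of degree $\ell+2$ and index $-3/2$, with eigenvalue $-\mu$ \cite{Chandra}. A shift $\bar t=t+f(x)$ brings the radial block of $C_{ab}$ to the form $e^{2\Phi}(-\cG\,d\bar t^{\,2}+\cD\,dx^2/\cG)$. For $\chi=e^{-i\omega\bar t}X(x)\Theta_\ell(\theta)$ we obtain
\[
r^2\cG\Big(\frac{\cG}{r^2\cD}X_x\Big)_x+\Big(\omega^2-\mu u^2\frac{\cG}{\cH}\Big)X=0 .
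\]
The first term equals $\zeta^{-2}(\zeta^2X_y)_y$, so $\Psi=\zeta X$ obeys \eqref{wave}.

The second form of $U$ follows from \eqref{AB} and \eqref{FDG}, using $\psi=(1-r_l^2)/r^2$. Asymptotic flatness and $\inf\cG>0$ give $y\in\mathbb R$ and $V=O(y^{-2})$. Lemma \ref{l:basic} then applies.
\end{proof}

For $\alpha=0$ and the Schwarzschild metric, $V$ reduces to the Regge--Wheeler potential.

\subsection{Explicit EGB wormholes}

\textbf{Power-law shape function:} Take $\Phi=0$ and $b=r_0(r_0/r)^{p}$ with $p>-1$. The throat is the only photon sphere, $r_{sh}=r_0$, and \eqref{kappa} gives
\begin{equation}
1+\kappa=2-\frac{3+p}{2}\Big(\frac{r_0}{r}\Big)^{1+p},\qquad \lambda^2r_{sh}^2=\frac{1+p}{2}.
\label{power}
\end{equation}
By Theorem \ref{t:class}, this geometry can be gradient stable exactly when $p<1$. Thus every value of $\lambda r_{sh}$ in $(0,1)$ occurs. The Ellis--Bronnikov geometry, $p=1$, is not gradient stable for any $\alpha\ne0$ and any $q$.

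\medskip\noindent
\textbf{Constant shape function:} For $p=0$ and $\alpha>0$ the criterion can be solved completely. Put $z=r_0/r$, $\ha=\alpha/r_0^2$ and $Q=q^2r_{sh}^2$. On the two sides of the throat,
\[
A=1\mp\frac{z\sqrt{1-z}}{\sqrt{z^2+Q}}>0,\qquad B=2-\frac{3z}2\mp\frac{2z\sqrt{1-z}}{\sqrt{z^2+Q}},
\]
\[
\cH=1+2\ha z^3,\qquad c_0=1-2\ha z^3,\qquad c_1=1-4\ha z^3,\qquad \cF=1-4\ha z^3-2\ha Qz .
\]
The inequality $B\geq0$ holds on both sides exactly when $Q\ge z^3(8-9z)/(4-3z)^2$. On $(0,1]$ the right side is largest at the root $z=(14-2\sqrt{13})/9$ of $9z^2-28z+16$.

The function $\cF$ is smallest at $z=1$. If it is positive there, then $c_0>\frac12$ and $c_1>0$, so $\cD>0$ and $\cG>\frac12$ by \eqref{FDG}. For $\alpha>0$ the wormhole is therefore gradient stable if and only if
\begin{equation}
q^2r_0^2\ge\frac{16\,(13\sqrt{13}-46)}{81}\approx0.172,\qquad \alpha<\frac{r_0^2}{4+2q^2r_0^2}.
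\label{region}
\end{equation}
Under \eqref{nostress}, Theorem \ref{t:RW} applies throughout this region.

\subsection{Remarks on the stability criterion}

\subsubsection{Choice of time}
When (i) holds, a non-real root of \eqref{polardisp} cannot be removed by changing the time function. Suppose that $\cP$ were a hyperbolic polynomial with respect to a covector $n$ that is timelike for $C$. The component of $\{\cP\ne0\}$ containing $n$ is then a convex cone, and $\cP$ is hyperbolic with respect to each of its members \cite{Garding}. This cone is invariant under rotations about $e_1$. It thus contains the rotational average $\bar n$ of $n$, which is radial and timelike for $C$.

On radial covectors $\cP=2Ak_1^2\Delta$. So the cone contains the open segment from $\bar n$ to whichever of $\pm d\tau$ has the same time orientation. By Hurwitz's theorem, $\cP$ as a polynomial in $\xi_0$ either has only real roots or vanishes identically. This excludes a non-real root of \eqref{polardisp}.

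\subsubsection{Comparison with earlier results}
The local formulas can be checked on the vacuum black hole with $q=0$. There $2\cF$ and $2\cH$ reproduce Eqs.\ (3.5) and (3.6) of \cite{Tsu}, and the absence of $\xi_0$ from $Z$ matches the vanishing kinetic term found there. Near the horizon $r_+$ one has $B\simeq2A$ and $\cD\simeq4\alpha A\cF/r^2$. The last expression in \eqref{crit} becomes $2\alpha A^2(\cH+\cF)^2$. It contains the same square $(r_+^4+\alpha r_+^2+\alpha^2)^2$ as Eq.\ (3.21) of that paper.

The two metrics used as examples in \cite{CC} are not asymptotically flat TWHs as they stand. The shape function $b=-r^3/4\alpha$ has $b'(r_0)=3$ and does not flare out. The isotropic one must be continued to flat ends, and Theorem \ref{t:class} applies to any smooth continuation. By Lemma \ref{l:basic}, the values $\mathrm{Im}\,\omega_0=0$ and $\Gamma_\ell>1$ reported there cannot occur on an asymptotically flat TWH.

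\section{The QNM--GBF--shadow correspondence for stable EGB wormholes}

In the test-field correspondence the shadow fixes the oscillation frequency, while the damping is a free parameter of the geometry. Gravitational stability restricts it.

\begin{theorem}\label{t:bound}
Consider an analytic, mirror-symmetric, gradient stable EGB wormhole whose only photon sphere is the throat, with $\lambda>0$. Fix $n$ and $\nu\in(0,1/r_{sh})$. For all sufficiently large $\ell$, scalar and electromagnetic test fields obey
\begin{equation}
|\mathrm{Im}\,\omega_n|<\frac{n+\frac12}{r_{sh}},\qquad
\Gamma_\ell(\Omega)<\exp\Big[-2\pi\big(\ell+\tfrac12-\Omega\,r_{sh}\big)\Big]\quad\text{at }\Omega=\nu L .
\label{bounds}
\end{equation}
The constant in the first inequality cannot be lowered.
\end{theorem}

\begin{proof}
Equations \eqref{ps} and \eqref{main} give $\lambda r_{sh}<1$, so the first inequality follows from \eqref{eik}. The family \eqref{power} with $p\to1$ shows that it is optimal.

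For the second, let $W=(u_x/u)^2+u^2$. Then $W_x=2uu_x(1+\kappa)$, so $W<r_{sh}^{-2}$ away from the throat. This means $|u_x|<u\,(r_{sh}^{-2}-u^2)^{1/2}$ there. Therefore
\[
\int_{u>\nu}\sqrt{u^2-\nu^2}\,dx>2\int_\nu^{1/r_{sh}}\sqrt{\frac{u^2-\nu^2}{r_{sh}^{-2}-u^2}}\;\frac{du}{u}=\pi(1-\nu r_{sh}),
\]
and \eqref{tunnel} completes the proof.
\end{proof}

We now turn to gravitational waves, using the dimensionless quantities
\[
\ha=\frac{\alpha}{r_0^2},\qquad Q=q^2r_{sh}^2,\qquad \Lambda=\lambda^2r_{sh}^2,\qquad \beta=\frac{1-b_1}{2}.
\]
Let $\Omega_{ax}^2=\max U$, with $U$ given by \eqref{U}. We call the location $x_g$ of this maximum the graviton sphere.

\begin{theorem}\label{t:corr}
Consider a mirror-symmetric EGB wormhole whose only photon sphere is the throat, with $\lambda>0$, and assume \eqref{nostress}.
\begin{enumerate}
\item[(a)] For every $\alpha\ne0$ covered by Theorem \ref{t:RW}, the graviton sphere is not at the throat, and
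\begin{equation}
\Omega_{ax}^2>\frac1{r_{sh}^2}+\frac{4\alpha q^2}{r_0^2+2\alpha}.
\label{strict}
\end{equation}
In particular $\Omega_{ax}>1/r_{sh}$ whenever $\alpha>0$.

\item[(b)] Fix an analytic geometry and a value $q\ne0$ satisfying \eqref{infAB}. For small $|\alpha|$, the axial QNMs and GBFs are given by \eqref{eik} with $\Omega_c=\Omega_{ax}$ and $\lambda_c=\lambda_{ax}$, where
\begin{align}
\Omega_{ax}^2r_{sh}^2&=1+\frac{4\ha Q}{1+2\ha}+4\ha^2\Lambda(1+Q)+O(\ha^3),\label{Oax}\\
\lambda_{ax}^2r_{sh}^2&=\Lambda+4\ha\big[\Lambda(1+Q)+\beta Q\big]+O(\ha^2).\label{lax}
\end{align}

\item[(c)] Under the hypotheses of (b), the circular ray of the polar dispersion relation near the throat has angular velocity $\Omega_{pol}$, where
\begin{equation}
\Omega_{pol}^2r_{sh}^2=1+\ha\Big[4Q+\frac{2(1+\Lambda)^2}{1-\Lambda+2Q}\Big]+O(\ha^2).
\label{Opol}
\end{equation}
The bracket is at least $2+6\Lambda$, whatever the value of $q$.
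\end{enumerate}
\end{theorem}

\begin{proof}
Choose units with $r_{sh}=1$ and put the throat at $x=0$. Mirror symmetry gives
\begin{equation}
\frac{u_x}u=-\Lambda x+O(x^3),\qquad \frac{r_x}{r}=\beta x+O(x^3),\qquad w=\sqrt{1+Q}+O(x^2).
\label{taylor}
\end{equation}

(a) From \eqref{U} we have, exactly in $\alpha$,
\[
U(0)=1+\frac{4\ha Q}{1+2\ha},\qquad U_x(0)=-\frac{4\ha\Lambda\sqrt{1+Q}}{1+2\ha}\neq0 .
\]
So the throat is not a critical point of $U$, and $\max U>U(0)$.

(b) By the proof of Theorem \ref{t:class}, for small $|\alpha|$ the wormhole is gradient stable and Theorem \ref{t:RW} applies. Outside any fixed neighbourhood of the throat, $|u_x/u|$ exceeds a positive multiple of $(1+|x|)^{-1}$. On the other hand, $\partial_x\ln(\cG/\cH)$ is $O(|\alpha|(1+|x|)^{-1})$. All critical points of $U$ therefore lie near the throat. There the implicit function theorem gives exactly one, a nondegenerate maximum, so \eqref{eik} applies.

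Since $U_{xx}(0)=-2\Lambda+O(\ha)$,
\[
x_g=-2\ha\sqrt{1+Q}+O(\ha^2),\qquad U(x_g)=U(0)+\frac{U_x(0)^2}{4\Lambda}+O(\ha^3).
\]
This is \eqref{Oax}. Next, $\lambda_{ax}^2$ is the value of $-(\cG^2/\cD)\,U_{xx}/2U$ at $x_g$. This function is even in $x$ at $\alpha=0$, so evaluating it at $x=0$ instead changes it by $O(\ha^2)$. At $x=0$, equations \eqref{FDG}, \eqref{U} and \eqref{taylor} give, up to $O(\ha^2)$,
\[
\cG=1+2\ha+4\ha Q,\qquad \cD=1-4\ha\beta,\qquad U=1+4\ha Q,\qquad U_{xx}=-2\Lambda+8\ha\beta(\Lambda-Q).
\]
Multiplying out yields \eqref{lax}.

(c) Take a ray of unit angular momentum, so that $k_\perp=1/r$, and write the radial part of its covector as $-\omega\,dt+k\,dx$. Since $Z>0$, the equation $\cP=0$ reduces at $\alpha=0$ to $\omega^2=k^2+u^2$. Circular rays are the critical points of $\omega(x,k)$. By homogeneity, the critical value is the angular velocity.

The critical point $(0,0)$ at $\alpha=0$ is nondegenerate. It therefore persists, and the first-order change of the critical value is the change of $\omega$ at $(0,0)$. There $(C^{-1})^t_t=1/\cG+O(\ha^2)$. To zeroth order,
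\[
A=1,\qquad B=1-\Lambda,\qquad M=-(1+\Lambda),\qquad k_1^2=Qk_\perp^2 .
\]
Substitution in \eqref{disp} gives $\omega^2=U(0)+2\ha(1+\Lambda)^2/(1-\Lambda+2Q)+O(\ha^2)$, which is \eqref{Opol}. With $v=1-\Lambda+2Q>0$, the bracket equals
\[
2v+\frac{2(1+\Lambda)^2}{v}-2(1-\Lambda)\ \ge\ 4(1+\Lambda)-2(1-\Lambda)=2+6\Lambda .\qedhere
\]
\end{proof}

In case (b), eliminating $\Omega_{ax}$ and $\lambda_{ax}$ from \eqref{eik} gives
\begin{equation}
\Gamma_\ell(\Omega)=\Big[1+\exp\frac{\pi(\mathrm{Re}\,\omega_0-\Omega)}{|\mathrm{Im}\,\omega_0|}\Big]^{-1}+o(1).
\end{equation}
The link between axial QNMs and GBFs thus survives, while their link to the shadow does not. At the shadow frequency $\Omega=L/r_{sh}$ a test field is half transmitted as $\ell\to\infty$. For $\alpha>0$, equations \eqref{tunnel} and \eqref{strict} show that the axial GBF at the same frequency is exponentially small in $\ell$.

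The shift need not be small. The values $qr_0=1$ and $\alpha=r_0^2/10$ lie in the region \eqref{region}, and \eqref{strict} gives $\Omega_{ax}r_{sh}>\sqrt{4/3}$. This is more than $15\%$ above the shadow value.

\section{Conclusion}

We have extended the QNM--GBF--shadow analysis of EGB wormholes from test fields to gravitational perturbations. The sign of $\alpha$ does not decide stability. A static scalar always fails, and a mirror-symmetric geometry can be made gradient stable exactly when $\kappa>-1$. This condition gives the bounds \eqref{bounds}, in which the shadow radius is the only property of the wormhole that appears. Axial gravitational waves obey an exact master equation whose QNMs all decay. Their eikonal frequency, damping and transmission threshold are set by a graviton sphere away from the throat. At small coupling the axial and polar orbital frequencies both shift in the direction of the sign of $\alpha$, and the polar shift is the larger.

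The scope of these results should be kept in mind. They concern the theory \eqref{action} on the branch \eqref{phi}. For $q\ne0$ the scalar gradient tends to a nonzero null vector at infinity, so the graviton cone differs from the light cone there as well. Gradient stability is necessary for linear stability but is not sufficient. It does not cover the modes of the supporting matter or polar modes of long wavelength, and it does not cure the strong coupling associated with the missing scalar kinetic term \cite{Tsu}. The polar sector has been treated only at the level of characteristics, since its QNMs at finite $\ell$ require a dynamical model of the matter.

\appendix
\section*{Appendix}

Here we derive \eqref{E}, \eqref{scalar}, \eqref{rho}, Lemma \ref{l:disp} and \eqref{curl}.

\medskip\noindent\textbf{Step 1. Compact form of the field equations:}
Up to a boundary term, the part of \eqref{action} proportional to $\alpha$ is the limit as $D\to4$ of
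\[
\frac{\alpha}{16\pi(D-4)}\int d^Dx\,\big(\sqrt{-g}\,\mathcal L_{GB}[g]-\sqrt{-\tilde g}\,\mathcal L_{GB}[\tilde g]\big);
\]
see \cite{Fern,Henn}. Varying $\phi$ gives $\mathcal L_{GB}[\tilde g]=0$, which is \eqref{scalar}. Let
\[
H^a_b[R]=-\tfrac18\delta^{ac_1c_2c_3c_4}_{bd_1d_2d_3d_4}R^{d_1d_2}{}_{c_1c_2}R^{d_3d_4}{}_{c_3c_4}
\]
be the Lanczos tensor. Varying $g$ adds $\alpha(H[R]-e^{-(D-4)\phi}H[\hat R])/(D-4)$ to the Einstein tensor. The exponential contributes a multiple of $H[\hat R]$, which vanishes in four dimensions. By \eqref{Rhat} and one contraction of the Kronecker delta,
\[
H^a_b[R]-H^a_b[\hat R]=\tfrac12(D-4)\,\delta^{acde}_{bfgh}(R+\hat R)^{fg}{}_{cd}\,S^h_e .
\]
In four dimensions $G^a_b=-\frac14\delta^{acde}_{bfgh}R^{fg}{}_{cd}\delta^h_e$. Adding the two parts and using \eqref{Rhat} again gives \eqref{E}.

\medskip\noindent\textbf{Step 2. The background:}
Let $\mathsf S$ be the $2\times2$ matrix $S^I_J$, and put $\varsigma=S^2_2$ and $\mathcal K=R^{01}{}_{01}$. For a $2\times2$ matrix write $\adj Y=\tr Y-Y$. In spherical symmetry \eqref{E} becomes
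\begin{align*}
(E^I_J)&=-\psi-2\adj K+4\alpha\big[(\psi+2\varsigma)\adj\mathsf S+2\varsigma\adj K+\varsigma^2\big],\\
E^2_2&=-\mathcal K-\tr K+4\alpha\big[\varsigma\mathcal K+\det(\mathsf S+K+\varsigma)-\det(K+\varsigma)\big].
\end{align*}
By \eqref{S}, $\psi+2\varsigma=0$ and $\mathsf S+K+\varsigma$ has rank at most one. Thus $\mathsf S$, and with it $q$, drops out. The first line gives \eqref{rho} and $E^t_l=0$. The second gives the transverse pressure, $8\pi p_t=-\cH\mathcal K-\tr K-4\alpha\det(K-\psi/2)$.

\medskip\noindent\textbf{Step 3. The principal part:}
Let $\delta g_{ab}=h_{ab}e^{i\xi\cdot x}$ and $\delta\phi=\eta\,e^{i\xi\cdot x}$. The terms quadratic in $\xi$ are
\[
\delta R^{ab}{}_{cd}=2\xi^{[a}\xi_{[c}h^{b]}_{d]},\qquad \delta S_{ab}=-\eta\,\xi_a\xi_b,\qquad
\delta\hat R^{ab}{}_{cd}=2\xi^{[a}\xi_{[c}(h-2\eta g)^{b]}_{d]} .
\]
In the variation of \eqref{E}, the terms containing $\delta S$ combine into $\alpha\,\delta^{acde}_{bfgh}\hat R^{fg}{}_{cd}\,\delta S^h_e$. Define
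\[
\mathcal E^{ab}=-\epsilon^{acde}\epsilon^{bfgh}\xi_c\xi_f\,h_{dg}\,C_{eh},\qquad
P^a_b=\tfrac14\delta^{acde}_{bfgh}\hat R^{fg}{}_{cd}\,\xi^h\xi_e .
\]
Then $\delta E^{ab}=-\frac12\mathcal E^{ab}-4\alpha\eta P^{ab}$, and the principal equations are
\begin{equation}
\mathcal E^{ab}+8\alpha\eta P^{ab}=0,\qquad P^{ab}(h_{ab}-2\eta g_{ab})=0 .
\label{principal}
\end{equation}
Note that $P^{ab}\xi_b=0$. The pure gauge solutions are $h_{ab}=\xi_{(a}X_{b)}$, $\eta=0$.

Rotate the frame so that $k_2=k_\perp$ and $k_3=0$. By \eqref{Rcomp}, the nonzero components of $P$ are
\[
r^2P^{11}=-Ak_\perp^2,\quad r^2P^{22}=-Ak_1^2,\quad r^2P^{12}=Ak_1k_\perp,\quad r^2P^{33}=-Ak_1^2-(B-A)k_\perp^2 .
\]
Hence $g_{ab}P^{ab}=-Z/r^2$. The $(1,2)$ block has rank at most one. The matrix $P^{ac}C_{cb}$ therefore has two zero eigenvalues, and the other two are
\[
\pi_1=-\frac{A(\cF k_\perp^2+\cH k_1^2)}{r^2},\qquad \pi_2=\cH P^{33}.
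\]
It follows that
\begin{equation}
2\tr\big[(PC)^2\big]-\big[\tr(PC)\big]^2=(\pi_1-\pi_2)^2=\frac{M^2k_\perp^4}{r^4}.
\label{square}
\end{equation}

\medskip\noindent\textbf{Step 4. The dispersion relations:}
In this step indices are moved, and traces are taken, with $C$. Expand the product of the two $\epsilon$ tensors as a determinant of $C^{-1}$. This shows that $\mathcal E^{ab}$ equals $\det(g^{-1}C)=\cH^2\cD$ times the expression it would have in Einstein's theory with metric $C$:
\[
\mathcal E^a_b=\cH^2\cD\;\delta^{acd}_{bfg}\,\xi^f\xi_c\,h^g_d .
\]

Suppose that $\Delta=0$. Choose a covector $v$ with $v_3=0$ that is $C$-orthogonal to $\xi$ and not parallel to it. Then $h_{ab}=\delta^3_{(a}v_{b)}$ is transverse and traceless, so $\mathcal E=0$. Also $P^{ab}h_{ab}=0$. With $\eta=0$ this solves \eqref{principal}, and it is not pure gauge.

Suppose that $\Delta\neq0$. The gauge is fixed completely by $\xi^ah_{ab}=0$. Let $\Pi$ be the projector orthogonal to $\xi$, which has trace $3$. The first equation in \eqref{principal} becomes $\Delta(\Pi\tr h-h)=-8\alpha\eta P$. Its unique solution is
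\[
h=\frac{8\alpha\eta}{\Delta}\Big(P-\frac12\Pi\tr P\Big).
\]
So a nonzero solution has $\eta\ne0$. By \eqref{square}, the second equation in \eqref{principal} then reads $4\alpha M^2k_\perp^4/(r^4\Delta)=-2Z/r^2$. This is $\cP=0$, and Lemma \ref{l:disp} is proved.

\medskip\noindent\textbf{Step 5. The exact axial equation:}
In the notation of Theorem \ref{t:RW}, put $J^i[a]=\varrho\,\delta E^i_\varphi$. This is a linear differential operator of second order acting on $a$. It has four properties.
\begin{enumerate}
\item It annihilates gradients, because $a\to a+df$ is a redefinition of $\varphi$.
\item Its divergence in the metric $\gamma$ vanishes for every $a$. Indeed, diffeomorphism invariance makes $\nabla_aE^a_b$ proportional to $\nabla_b\phi$ for all fields, and $\partial_\varphi$ is a Killing vector that annihilates $\phi$.
\item It commutes with the reflection $\theta\to\pi-\theta$, which is a symmetry of the background.
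\item Its principal part is a nonzero constant multiple of that of $\curl(\varrho^3C\cdot\curl a)$. This follows from $\mathcal E^{i3}$ in Step 3, with $h_{i3}=\varrho\,a_i$, $\eta=0$ and $\delta E^i_\varphi=\varrho\,\delta E^{i3}$.
\end{enumerate}
Subtract that multiple of $\curl(\varrho^3C\cdot\curl a)$ from $J$. The remainder has order at most one and retains properties 1--3. By property 1 it has the form $Y^i_j(\curl a)^j$.

At a given point, the value of $\curl a$ is arbitrary, and its covariant derivative is an arbitrary trace-free matrix. Property 2 therefore forces $Y^i_j=Y\delta^i_j$ with $Y$ constant. The reflection reverses the orientation and hence the sign of the curl, so property 3 gives $Y=0$. Thus $J$ is a nonzero constant multiple of $\curl(\varrho^3C\cdot\curl a)$, which proves \eqref{curl}.

\end{document}
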